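% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes
\def\B{\bold B}

\rightheadtext{A short proof of Orevkov's theorem on 3-braids}
\topmatter
\title
A short proof of Orevkov's theorem on quasipositive factorizations of 3-braids
\endtitle
\endtopmatter

\document
We work in the braid group
$\B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$
and put $\Delta=\sigma_1\sigma_2\sigma_1$. A tuple $(X_1,\dots,X_k)$ of conjugates of
$\sigma_1$ with product $X$ is a {\it quasipositive factorization\/} of $X$.
The {\it Hurwitz move\/} $\Sigma_j$ and its inverse replace the adjacent entries
$(X_j,X_{j+1})$ by
$$
(X_jX_{j+1}X_j^{-1},\,X_j)\qquad\text{and}\qquad(X_{j+1},\,X_{j+1}^{-1}X_jX_{j+1})
$$
respectively. Neither changes the product. Tuples $F$ and $F'$ joined by a sequence of such
moves are {\it Hurwitz equivalent}, written $F\sim F'$.

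A {\it positive word\/} is a word in the letters $\sigma_1,\sigma_2$. The sign $\equiv$
means that two words are identical, and $=$ means that they represent the same braid.
Given a positive word $W\equiv a_1\dots a_n$ and a set of positions
$I\subset\{1,\dots,n\}$, erase the letters in these positions and call the result
$W\setminus I$. Let $P_i$ be the product of the surviving letters to the left of position
$i$, let $Y_i=P_ia_iP_i^{-1}$, and let $W_I$ be the tuple $(Y_i)_{i\in I}$, in increasing
order of $i$. Induction on $i$ gives
$$
\Big(\prod_{j\in I,\ j<i}Y_j\Big)P_i=a_1\dots a_{i-1},\qquad 1\le i\le n+1. \tag1
$$
In particular, $W_I$ is a quasipositive factorization of $W(W\setminus I)^{-1}$.
The set $I$ is {\it $W$-minimal\/} if there is no $i>1$ with $i\in I$, $i-1\notin I$
and $a_{i-1}=a_i$.

\proclaim{Theorem 1} {\rm(Orevkov [8]).}
Let $X=W\Delta^{-p}$, where $W$ is a positive word and $p\ge0$. Each quasipositive
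factorization of $X$ is Hurwitz equivalent to $W_I$ for some $W$-minimal set $I$.
\endproclaim

Such a set $I$ necessarily satisfies $W\setminus I=\Delta^p$. Every 3-braid has the form
$W\Delta^{-p}$, and for $p=0$ all the letters must be erased. This gives the following
consequence, also from [8].

\proclaim{Corollary}
The quasipositive factorizations of a 3-braid fall into finitely many Hurwitz classes,
and those of a positive 3-braid form a single class. \qed
\endproclaim

The Birman--Ko--Lee generators [1] are $\sigma_1$, $\sigma_2$ and
$\sigma_0=\sigma_1^{-1}\sigma_2\sigma_1$. Their defining relations say that
$\sigma_2\sigma_1$, $\sigma_1\sigma_0$ and $\sigma_0\sigma_2$ are one braid, denoted by
$\delta$. The definitions of $W_I$ and of $W$-minimality apply to words in these three
letters too.

\proclaim{Theorem 2} {\rm(Orevkov [8]).}
Let $X=W\delta^{-p}$, where $W$ is a word in $\sigma_0,\sigma_1,\sigma_2$ and $p\ge0$.
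Each quasipositive factorization of $X$ is Hurwitz equivalent to $W_I$ for some
$W$-minimal set $I$.
\endproclaim

Orevkov proves the two theorems by separate methods. For Theorem 1 he encodes a
factorization by a graph in a disk, following Kamada [6], and simplifies the graph by local
moves. For Theorem 2 he matches letters in a word equal to $\delta^p$ and carries the set
$I$ through each relation; in [9] he develops this into a criterion for Hurwitz equivalence.

Here one short argument gives both theorems, with no graphs and no matching of letters.
We follow a single factor instead of the whole factorization. By induction, it is enough
to obtain one factor, after Hurwitz moves, by erasing one letter of $W$. To find that letter
we examine a shortest word which has one. The only result we quote is the classical
embedding of the positive monoid in the group (Lemma 3).

This one-letter statement is modelled on the strong exchange condition for Coxeter groups
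[5; \S5.8]. Testing quasipositivity of 3-braids by erasing letters goes back to [7].
The contraction used below occurs in [8; Lemma 7], and Lemma 1 is a computation of the kind
made in [8; Lemma 6]. In the modular group, Cadavid, V\'elez and Moreno [3], building on work
of Moishezon and Matsumoto, also read a first factor off a prefix of a normal form. They
first shorten the factors by Hurwitz moves, a step we do not need. The bound of two classes
for braids of exponent sum 2 [8; Theorem 3] is a separate result and is not treated here.

\subhead \S1. Erasing a letter and contracting a block
\endsubhead
For a positive word $V\equiv a_1\dots a_n$, put
$$
t_i(V)=(a_1\dots a_{i-1})\,a_i\,(a_1\dots a_{i-1})^{-1},
\qquad\text{so that}\qquad V=t_i(V)\cdot(V\setminus\{i\}).
$$
The letters of $V\setminus\{i\}$ keep the position numbers they had in $V$.

\proclaim{Lemma 1} If $i\in I$, then
$V_I\sim\big(t_i(V),\,(V\setminus\{i\})_{I\setminus\{i\}}\big)$.
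\endproclaim

\demo{Proof} Let $Y_i$ be the $m$-th entry of $V_I$, and apply
$\Sigma_{m-1},\dots,\Sigma_1$ in turn. This brings $Y_i$ to the front and conjugates it by
the product of the entries it passes, so it becomes $t_i(V)$ by (1). The other entries are
unchanged. They form $(V\setminus\{i\})_{I\setminus\{i\}}$ because no $P_j$ involves the
letter in position $i$.
\qed\enddemo

A {\it block\/} of a word is an occurrence of $\sigma_1\sigma_2\sigma_1$ or
$\sigma_2\sigma_1\sigma_2$ in consecutive positions. Let $\bar B$ be the word $B$ with
$\sigma_1$ and $\sigma_2$ interchanged. Then $\Delta B=\bar B\Delta$, and so $\Delta^2$ is
central. Since $\sigma_1^{-1}\Delta$ and $\sigma_2^{-1}\Delta$ are positive, for any braid
$g$ the braid $g\Delta^q$ is positive for all large $q$.

If $V\equiv AbB$ with $b$ a block, then {\it contracting\/} $b$ produces the word
$V'\equiv A\bar B$.

\proclaim{Lemma 2} We have $V'=V\Delta^{-1}$, and the sequence $(t_i(V'))$ is the sequence
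$(t_i(V))$ with the terms belonging to $b$ left out.
\endproclaim

\demo{Proof} First, $V=A\Delta B=A\bar B\Delta$. The terms belonging to $A$ do not change.
For a letter $c$ of $B$, preceded in $B$ by the word $C$, we have
$(A\Delta C)\,c\,(A\Delta C)^{-1}=(A\bar C)\,\bar c\,(A\bar C)^{-1}$.
\qed\enddemo

\proclaim{Lemma 3} {\rm(Garside [4]).}
Positive words that are equal in $\B_3$ can be joined by a sequence of steps, each replacing
a block by a block. Hence a positive word without blocks is equal to no other positive word.
\qed\endproclaim

\subhead \S2. Proof of Theorem 1
\endsubhead
Let $F$ be a quasipositive factorization of $X$ with $k$ entries. It suffices to find any
$I$ with $F\sim W_I$. Indeed, if $i$ violates $W$-minimality, then replacing $i$ by $i-1$
preserves $W_I$ and lowers the sum of the elements of $I$.

We use induction on $k$, for all $W$ and $p$ at once. For $k=0$ take $I=\varnothing$.
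Let $k\ge1$, and let $T$ be the set of all entries of all tuples equivalent to $F$.
A positive word $V$ is a {\it word for $X$ of height $q$\/} if $V=X\Delta^q$ and $q\ge0$.
By comparing exponent sums, its length is then $k+3q$. Call a position $i$ of $V$
{\it good\/} if $t_i(V)\in T$.

\proclaim{Claim} If a word $V$ for $X$ has a good position, then $F\sim V_I$ for some $I$,
and all the positions in $I$ are good.
\endproclaim

\demo{Proof} Let $i$ be good and let $q$ be the height of $V$. Inverse Hurwitz moves bring
any entry to the front unchanged, so $F\sim(t_i(V),F')$. Here $F'$ is a quasipositive
factorization of $(V\setminus\{i\})\Delta^{-q}$ with $k-1$ entries. By induction
$F'\sim(V\setminus\{i\})_J$ for some $J$, and Lemma 1 gives $F\sim V_I$ with $I=J\cup\{i\}$.
By Lemma 1 again, every position in $I$ is good.
\qed\enddemo

So we have only to find a good position in $W$.

Some word for $X$ has a good position. Indeed, write the first entry of $F$ as $GxG^{-1}$
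with $x$ a letter. Multiplying $G$ by a power of $\Delta^2$, we may take $G$ to be a positive
word. For large $r$ the braid $(Gx)^{-1}X\Delta^r$ is given by a positive word $H$, and the
position of $x$ in $GxH$ is good.

Now let $V\equiv a_1\dots a_n$ be a {\it shortest\/} word for $X$ that has a good position.
Let $q$ be its height, and let $I$ be given by the Claim. Then $|I|=k\ge1$ and
$V\setminus I=\Delta^q$.

\smallskip
Case 1. {\it $V$ has no block.} By Lemma 3, $V=W\Delta^{q-p}$ is impossible with $q>p$, so
$p\ge q$. If $p>q$, then $W=V\Delta^{p-q}$ has a block by Lemma 3, and contracting it lowers
the height by one. After $p-q$ contractions we reach a word equal to $V$, and hence
identical to $V$. By Lemma 2 every $t_i(V)$ occurs among the $t_j(W)$, so $W$ has a good
position.

\smallskip
Case 2. {\it $V$ has a block and $q=0$.} Then $I$ consists of all positions, so
$F\sim(a_1,\dots,a_n)$. Since $V$ has a block, $T$ contains every letter of the alphabet.
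The word $W$ has length $k+3p\ge1$, and its first position is good.

\smallskip
Case 3. {\it $V$ has a block and $q>0$.} We show that this cannot happen. Contracting a block
gives a shorter word for $X$. So Lemma 2 and the choice of $V$ imply that
$$
\text{every block of $V$ contains all the good positions.} \tag2
$$
Write $V\equiv AbB$ with $b\equiv xyx$ a block. By (2), $I$ lies within $b$.

\smallskip
Case 3.1. {\it $I$ contains two consecutive positions.} If $I$ contains the first two
positions of $b$, then $V_I$ begins with $(AxA^{-1},AyA^{-1})$. Otherwise $I$ consists of the
last two, and
$$
V_I=(Axyx^{-1}A^{-1},\,AxA^{-1})=\Sigma_1(AxA^{-1},\,AyA^{-1}).
$$
Either way, $AcA^{-1}\in T$ for every letter $c$ of the alphabet. As $n=k+3q>3$, some
position $j$ outside $b$ is adjacent to $b$. We have $t_j(V)=Aa_jA^{-1}$ if $j$ is the last
position of $A$, and $t_j(V)=A\bar a_jA^{-1}$ if it is the first position of $B$. Thus $j$ is
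good, contrary to (2).

\smallskip
Case 3.2. {\it $I$ contains no two consecutive positions.} The word $V\setminus I=\Delta^q$
has a block by Lemma 3. This block avoids $I$, so by (2) it is not a block of $V$. It
therefore jumps over some $i\in I$: the letters $a_{i-1}$ and $a_{i+1}$ are consecutive in it.
These two letters are different, so $a_i=a_j$ for $j=i-1$ or $j=i+1$. Then $t_j(V)=t_i(V)$,
and $j$ is good. By (2) the block $b$ contains two equal adjacent letters, which is absurd.

\smallskip
Hence $W$ has a good position, and the Claim completes the induction. \qed

\subhead \S3. Proof of Theorem 2
\endsubhead
Use the alphabet $\{\sigma_0,\sigma_1,\sigma_2\}$, with indices modulo 3. Replace $\Delta$ by
$\delta$, take the words $\sigma_i\sigma_{i-1}$ as blocks, and put $\bar\sigma_i=\sigma_{i-1}$.
Then $\delta B=\bar B\delta$, the braid $\delta^3$ is central, and
$\sigma_i^{-1}\delta=\sigma_{i-1}$ is positive. Lemmas 1 and 2 keep their proofs, and Lemma 3
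for this alphabet is [1; Theorem 2.7]. A word for $X$ of height $q$ now has length $k+2q$,
which exceeds the length of a block when $q>0$. The proof in \S2 used the shape of the blocks
in just two further ways.

In Cases 2 and 3.1 we needed all the letters (in Case 3.1, their conjugates by $A$) to lie
in $T$. In Case 2 the tuple $V_I$ has the two letters of a block as adjacent entries. In
Case 3.1 it consists of the two letters of $b$ conjugated by $A$. Since
$\Sigma_1(\sigma_i,\sigma_{i-1})=(\sigma_{i+1},\sigma_i)$, one Hurwitz move supplies the
third letter.

In Case 3.2 we needed $a_i$ to equal one of its neighbours. Now $a_{i-1}a_{i+1}$ is a block
of $V\setminus I$, and $b$ is $a_{i-1}a_i$ or $a_ia_{i+1}$. Either letter of a block
determines the other, so $a_i=a_{i+1}$ or $a_i=a_{i-1}$ respectively. The contradiction
follows as before, because the two letters of $b$ are different. \qed

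\Refs

\ref\no1
\by J.~Birman, K.-H.~Ko, S.-J.~Lee
\paper A new approach to the word and conjugacy problems in the braid groups
\jour Adv. Math. \vol 139 \yr 1998 \pages 322--353
\endref

\ref\no3
\by C.~Cadavid, J.~D.~V\'elez, L.~F.~Moreno
\paper Hurwitz complete sets of factorizations in the modular group and the classification
of Lefschetz elliptic fibrations over the disk
\jour arXiv:1309.5871
\endref

\ref\no4
\by F.~A.~Garside
\paper The braid group and other groups
\jour Quart. J. Math. Oxford (2) \vol 20 \yr 1969 \pages 235--254
\endref

\ref\no5
\by J.~E.~Humphreys
\book Reflection groups and Coxeter groups
\publ Cambridge Univ. Press \yr 1990
\endref

\ref\no6
\by S.~Kamada
\paper Surfaces in $\Bbb R^4$ of braid index three are ribbon
\jour J. Knot Theory Ramifications \vol 1 \yr 1992 \pages 137--160
\endref

\ref\no7
\by S.~Yu.~Orevkov
\paper Quasipositivity problem for 3-braids
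\jour Turkish J. Math. \vol 28 \yr 2004 \pages 89--93
\endref

\ref\no8
\by S.~Yu.~Orevkov
\paper On the Hurwitz action on quasipositive factorizations of 3-braids
\jour Doklady Math. \vol 91 \yr 2015 \pages 173--177
\finalinfo arXiv:1409.4726
\endref

\ref\no9
\by S.~Yu.~Orevkov
\paper Criterion of Hurwitz equivalence for quasipositive factorizations of 3-braids
\jour arXiv:1501.00269
\endref

\endRefs
\enddocument
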